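\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\sst}{\mathrm{ss}}
\newcommand{\E}{\mathbf E}
\DeclareMathOperator{\Exp}{Exp}
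\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\hgt}{ht}

\begin{document}
\title[BPS Lie algebras of dihedral quotients]
{BPS Lie algebras and unlocalized cohomological Hall algebras of dihedral quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the BPS Lie algebra and the cohomological Hall algebra of the quotient of affine three-space by any dihedral group in terms of an affine orthosymplectic Lie superalgebra. The equivariant parameter is not inverted, so the non-equivariant algebras are included. For even dihedral groups, taking characters gives the formula of Mozgovoy and Reineke for the motivic Donaldson-Thomas invariants.
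\end{abstract}
\maketitle

\section{Introduction}

By \cite{DM}, the refined Donaldson-Thomas invariants of a symmetric quiver with potential form the character of a Lie superalgebra. This BPS Lie algebra lies in the cohomological Hall algebra (CoHA) of \cite{KS}. Both algebras deform when a torus acts on the quiver and preserves the potential.

The algebras are known explicitly for fewer threefolds than the invariants. The basic examples are affine three-space \cite{DavW} and the product of a line with a Kleinian singularity; see \cite{Jindal} for type $A$ and \cite{DPSSV} for nilpotent versions. For the quotient of $\bC^3$ by an even dihedral group, Mozgovoy and Reineke \cite{MR} computed the motivic invariants. Their answer is supported on an affine root system of type $D$ together with further vectors which are not roots.

Here we determine the algebras themselves, for the dihedral group of order $2n$ and every $n\ge2$. Let $\fs=\osp(4|2\ell)$ if $n=2\ell$ and $\fs=\osp(3|2\ell)$ if $n=2\ell+1$. Let $\fn=\fn_{\bar0}\oplus\fn_{\bar1}$ be the positive part of the loop algebra of $\fs$, for simple roots indexed by the McKay quiver. Our main result, Theorem \ref{thm:main}, identifies the $\bC^*$-equivariant BPS Lie algebra with
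\[
\bC[\hbar]\otimes\bigl(\fn_{\bar0}\oplus\hbar^{1/2}\fn_{\bar1}\oplus\hbar^{-1}\fz\bigr),
\]
where $\fz$ is central and has one explicit basis vector for each positive imaginary root. It also identifies the CoHA with an explicit $\bC[\hbar]$-form of half of an affine super Yangian, the latter being given by generators and relations. For even $n$, the character of this Lie algebra is the main theorem of \cite{MR}, and the additional vectors appearing there are the long roots of affine $\mathfrak{sp}(2\ell)$.

A link with these superalgebras was expected. Quiver Yangians \cite{LY} were attached to affine super Dynkin diagrams by Bao \cite{Bao}. Cao \cite[Appendix A]{Cao} records the match with dihedral quotients and asks for a comparison with geometrically constructed Lie superalgebras. In $K$-theory, Negu\c t \cite{Negut} constructs surjections from localized Hall algebras onto halves of quantum toroidal orthosymplectic superalgebras. Such localized statements do not determine the fibre at $\hbar=0$. Before localization our CoHA is not generated by the simple dimension vectors, and the missing generators have to be found. The model for a result of this kind is Jindal's theorem on cyclic quivers \cite{Jindal}.

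Instead of the double dimensional reduction of \cite{MR}, which is unavailable for odd $n$, we reduce once and use Harder-Narasimhan filtrations. This bounds the BPS Lie algebra from above, and the shuffle algebra bounds it from below. The imaginary roots are handled by comparing two opposite stability conditions. Completeness of the relations comes from the universal central extension of a double loop algebra. The method does not reach the tetrahedral, octahedral and icosahedral groups, which commute with no nontrivial torus in $\mathrm{SL}_3(\bC)$.

Section \ref{sec:rec} lists the results on CoHAs that we use. In Section \ref{sec:mckay} we describe the McKay quivers and their root systems and prove the lower bound. Section \ref{sec:inv} computes the invariants, and Section \ref{sec:rel} the relations. The main result is stated and proved in Section \ref{sec:main}, where it is illustrated for the group $S_3$.

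\section{Recollections on cohomological Hall algebras}\label{sec:rec}

Let $Q$ be a symmetric quiver with Euler form $\chi_Q$ and a homogeneous potential $W$. Let $T=\bC^*$ scale each arrow $a$ with weight $w_a$ and preserve $W$. We write $\alpha_i$ for the standard basis of $\bZ Q_0$, and put $\hgt d=\sum_id_i$, $|d|=\chi_Q(d,d)\bmod2$ and $|i|=|\alpha_i|$. Cohomology has complex coefficients. Brackets, tensor products and symmetric algebras obey the sign rule for the parity $|d|$.

\subsection{Dimensional reduction}
Let $R(Q,d)$ be the space of representations, with its base change group $G_d$. We have $H_T(\mathrm{pt})=\bC[\hbar]$. The ring $\Lambda_d=H_{G_d}(\mathrm{pt})$ consists of the polynomials in $x_{i,k}$, $1\le k\le d_i$, that are symmetric for each $i$. The CoHA is
\[
\cH^T=\bigoplus_d\cH^T_d,\qquad
\cH^T_d=H_{G_d\times T}\bigl(R(Q,d),\phi_{\Tr W}\bigr)[-\chi_Q(d,d)].
\]
The product $\cH^T_{d'}\otimes\cH^T_{d''}\to\cH^T_d$ is a push-forward from the space of representations equipped with a subrepresentation, and it is $\Lambda_d$-linear. As in \cite{KS,DM}, we twist it by $(-1)^{\psi(d',d'')}$. Here $\psi$ is bilinear, $\psi(\alpha_i,\alpha_i)=0$, and $\psi(d,d')+\psi(d',d)\equiv\chi_Q(d,d')+|d||d'|$ modulo $2$. For a linear form $\lambda$ on $\bZ Q_0$, multiplication by $\sum\lambda(\alpha_i)x_{i,k}$ is a derivation $D_\lambda$. We put $D=D_{\hgt}$.

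Let $I$ be a cut of $W$, let $Q'=Q\setminus I$, and let $\cM_d$ be the stack of representations of $\bC Q'/\langle\partial W/\partial a:a\in I\rangle$ of dimension vector $d$. Put $\chi(d,d')=\chi_Q(d,d')+2\sum_{(a:i\to j)\in I}d_id'_j$. By \cite[Appendix A]{DavC}, the part of cohomological degree $k$ is
\begin{equation}\label{eq:red}
\cH_d^{T,k}\simeq H^{\BM,T}_{-\chi(d,d)-k}(\cM_d).
\end{equation}
This isomorphism respects the action of $\Lambda_d$ and restriction to invariant open subsets of $R(Q',d)$. The motivic generating series and the invariants $\Omega_d$ are those of \cite[\S2]{MR}:
\[
\cA(t)=\sum_d(-q^{1/2})^{\chi(d,d)}[\cM_d]\,t^d=\E\Bigl(\sum_d\Omega_dt^d\Bigr),
\qquad \E(f):=\Exp\Bigl(\frac f{q-1}\Bigr).
\]

We call a stack \emph{Tate} if its Borel-Moore homology is pure of Tate type, hence even, and its motivic class is the rational function $\sum_j\dim H^{\BM}_{2j}\,q^j$. This property passes to products and to vector bundle stacks. A stack with a finite stratification by Tate stacks is Tate, and its long exact sequences split into short ones. The splitting also holds $T$-equivariantly if the strata are $T$-invariant.

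\subsection{The BPS Lie algebra}\label{ss:pbw}
Assume that all $\cM_d$ are Tate, or that $W=0$. Then $\cH^T$ is free over $\bC[\hbar]$, and $\cH^T/\hbar$ is the non-equivariant CoHA. The same holds for the BPS Lie algebra $\fg^T\subset\cH^T$.

The PBW theorem \cite[Theorem C]{DM}, in its equivariant form \cite[Theorem 3.2]{BD}, \cite{DavW}, states that the symmetrized product gives an isomorphism
\[
\Sym_{\bC[\hbar]}\bigl(\bC[D]\otimes\fg^T\bigr)\xrightarrow{\ \sim\ }\cH^T.
\]
Giving $D^k\fg^T$ the degree $2k+1$ defines the perverse filtration $P$. It is multiplicative, and $[P_a,P_b]\subset P_{a+b-1}$. In the Tate case we obtain from \eqref{eq:red}
\begin{equation}\label{eq:char}
\Omega_d=q\sum_k\dim(\fg^T_d/\hbar)^k\,(-q^{1/2})^{-k}.
\end{equation}
We write $\cH$ and $\fg$ for the specializations of $\cH^T$ and $\fg^T$ at $\hbar=1$.

\subsection{The shuffle algebra}\label{ss:shuffle}
For $W=0$ and $\hbar=1$, the CoHA is $\cS=\bigoplus_d\Lambda_d$ with the product \cite{KS}
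\[
(FF')(x)=\sum_{x=x'\sqcup x''}F(x')F'(x'')\,\zeta(x',x''),
\]
where $\zeta(x',x'')=\prod\zeta_{ij}(x''_{j,l}-x'_{i,k})$ and
\[
\zeta_{ij}(u)=(-1)^{\psi(\alpha_i,\alpha_j)}\,u^{-\delta_{ij}}\prod_{a:i\to j}(u+w_a).
\]
Since $W$ is homogeneous, $\cH^T_d$ is the shifted equivariant cohomology of $R(Q,d)$ relative to $\{\operatorname{Re}\Tr W>0\}$. Forgetting this subset gives an algebra homomorphism $\xi:\cH\to\cS$. It is $\Lambda_d$-linear and preserves $P$; see \cite{BD,JN}. In particular, it maps $\fg$ to the BPS Lie algebra of $\cS$.

For $F\in\cS_d$, define $\Delta F\in(\cS\otimes\cS)((v^{-1}))$ by its components
\[
\Delta_{d',d''}F=F(x'+v,x'')/\zeta(x'+v,x''),\qquad d=d'+d''.
\]
We call $F$ \emph{primitive} if $\Delta F=F\otimes1+1\otimes F+O(v^{-1})$. Such an $F$ is killed by the derivation $\partial=\sum\partial/\partial x_{i,k}$.

Elements of the BPS Lie algebra of $\cS$ are primitive; compare \cite{JN}. Indeed, $\partial$ comes from the action of $B\bC^*$ over the coarse moduli space, so it lowers $P$ by two. Restriction to direct sums raises $P$ by at most $-2\chi_Q(d',d'')$, which is twice the degree of $\zeta(x'+v,x'')$ in $v$. Finally, $P_0\cS_d=0$ and $P_1(\cS_{d'}\otimes\cS_{d''})=0$ for nonzero $d,d',d''$.

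\subsection{Some generating series}\label{ss:series}
Put $(q^{-1})_m=\prod_{k=1}^m(1-q^{-k})$. A module $M$ whose indecomposable summands have multiplicities $m_X$ satisfies $[\Aut M]=[\End M]\prod_X(q^{-1})_{m_X}$, and $B\Aut M$ is Tate. We recall from \cite[\S2.5]{MR} that
\begin{gather}
\sum_m\frac{t^m}{(q^{-1})_m}=\E(qt),\qquad
\sum_m\frac{(-q^{1/2})^{-m^2}t^m}{(q^{-1})_m}=\E(-q^{1/2}t),\label{eq:s1}\\
\sum_{a,b}\frac{(-q^{1/2})^{-(a-b)^2}t_1^at_2^b}{(q^{-1})_a(q^{-1})_b}
=\E\bigl(qt_1t_2-q^{1/2}(t_1+t_2)\bigr).\label{eq:s2}
\end{gather}

Let $C_k$ be the cyclic quiver with $k$ vertices. The stacks of pairs $(N,\varphi)$, with $N$ a representation of $C_k$ and $\varphi\in\End N$, are Tate. Their generating series is $\E(q\sum_dA_dt^d)$, summed over the positive roots, where $A_d=1$ for real roots and $A_d=q+k-1$ for imaginary roots. The series is computed in \cite{Moz}. Purity is \cite[Theorem A]{DavP}, because these stacks and the preprojective stacks are dimensional reductions of the same quiver with potential.

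If $N$ is required to be nilpotent, the same holds with $A_d=k$ for imaginary roots. In that case there are finitely many strata $[\End N/\Aut N]$ in each dimension, and \eqref{eq:s1} applies.

\section{McKay quivers and orthosymplectic root systems}\label{sec:mckay}

\subsection{The quiver with potential}
Fix $n\ge2$ and put $\ell=\lfloor n/2\rfloor$. Let $G=C\rtimes\langle s\rangle$ act on $U=\bC^2$, where $C\simeq\bZ_n$ is diagonal in $\mathrm{SL}_2(\bC)$ and $s$ exchanges the coordinates $X_1,X_2$. We embed $G$ in $\mathrm{SL}_3(\bC)$ by $U\oplus\det U$, and write $\Sigma=-\otimes\det U$.

Let $\tau_k$ be induced from the $k$-th character of $C$, so that $U=\tau_1$ and $\tau_k\simeq\tau_{n-k}$. We have $\tau_0=\rho_0\oplus\rho_1$ with $\rho_0$ trivial, and $\tau_\ell=\rho_2\oplus\rho_3$ if $n$ is even. The vertices of the McKay quiver $Q$ are the $\rho_i$ and the $\tau_k$ with $0<k<n/2$. We denote the vertices $\rho_0,\rho_1$ also by $0,1$. Following \cite{MR}, we colour the arrows coming from
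\[
U\otimes\rho_{0,1}=\tau_1,\qquad U\otimes\rho_{2,3}=\tau_{\ell-1},\qquad
U\otimes\tau_k=\tau_{k-1}\oplus\tau_{k+1}
\]
black, and the arrows $i\to\Sigma i$ blue. A $\Sigma$-orbit $O$ of vertices is of one of three kinds:
\begin{itemize}
\item[(A)] $O=\{i\}$, where $i=\tau_k$ with $k<\ell$ is even and has a blue loop;
\item[(B)] $O=\{i\}$, where $n$ is odd and $i=\tau_\ell$ is odd, with a blue and a black loop;
\item[(C)] $O=\{i,i'\}$ is $\{\rho_0,\rho_1\}$ or $\{\rho_2,\rho_3\}$, two odd vertices without loops.
\end{itemize}

A representation of $Q$ is a $G$-module with an equivariant triple of operators $X_1,X_2,X_3$. The potential of \cite[\S4.4]{Ginzburg} is given by $\Tr W=\Tr X_3[X_1,X_2]$. We give black arrows the weight $1$ and blue arrows the weight $-2$, and we take the blue arrows as the cut. Then $\cM_d$ is the stack of modules of class $d$ over
\[
\Pi=\bC[X_1,X_2]\#G,
\]
and $\chi$ is the Euler form of $\Pi$. Serre duality reads $\Ext^k(M,N)\simeq\Ext^{2-k}(N,\Sigma M)^*$.

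On $R(Q,\alpha_i)$ the function $\Tr W$ vanishes, except in case (B). There it is a nonzero multiple of $ba^2$, where $b$ is the blue and $a$ the black loop, and $\xi$ is the push-forward from $\{a=0\}$. In all cases $\xi$ therefore identifies $\cH_{\alpha_i}$ with $\cS_{\alpha_i}=\bC[x]$. We write $e_{i,r}=x^r$ and $e_i=e_{i,0}$.

\subsection{The root system}
Let $\fs=\osp(4|2\ell)$ for even $n$ and $\fs=\osp(3|2\ell)$ for odd $n$; see \cite{Kac}. Its weights are expressed in an orthogonal basis consisting of $\eta_1,\dots,\eta_\ell,\eps_1$ and, for even $n$, also $\eps_2$. Here $(\eta_j,\eta_j)=1$ and $(\eps_a,\eps_a)=-1$. The roots are as follows, with $j\ne k$:
\[
\begin{array}{c|c|c}
&\text{even}&\text{odd}\\\hline
n\text{ even}&\pm\eta_j\pm\eta_k,\ \pm2\eta_j,\ \pm\eps_1\pm\eps_2&\pm\eps_a\pm\eta_j\\
n\text{ odd}&\pm\eta_j\pm\eta_k,\ \pm2\eta_j,\ \pm\eps_1&\pm\eps_1\pm\eta_j,\ \pm\eta_j
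\end{array}
\]
In the loop algebra $\fs[z^{\pm1}]$, let $z$ have weight $\delta$, orthogonal to all weights. The real roots are the above vectors plus multiples of $\delta$, and they have multiplicity one. The imaginary roots $m\delta$ have multiplicity $|Q_0|-1$.

We identify the $\alpha_i$ with a system of simple roots:
\[
\rho_0:\ \delta-\eps_1-\eta_1,\qquad \rho_1:\ \eps_1-\eta_1,\qquad
\tau_k:\ \eta_k-\eta_{k+1}\quad(k<\ell),
\]
\[
\rho_2,\rho_3:\ \eta_\ell\mp\eps_2\quad(n\text{ even}),\qquad
\tau_\ell:\ \eta_\ell\quad(n\text{ odd}).
\]
Then $\delta$ is the regular representation. The involution $\Sigma$ fixes $\delta$ and the $\eta_j$, and it sends $\eps_1,\eps_2$ to $\delta-\eps_1,-\eps_2$. Let $\bar d=\sum_j\bar d_j\eta_j$ denote the $\eta$-part of $d$. Comparison with the quiver gives
\begin{equation}\label{eq:forms}
(\alpha_i,\alpha_j)=-\sum_{a:i\to j}w_a,\qquad \chi(d,d')=(\bar d,\bar d').
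\end{equation}
In particular, the parity of a root $d$ is $|d|$.

Let $\fn$ be the sum of the positive root spaces. Choose root vectors $e_i,f_i$ and elements $h_i$ with $[f_i,e_j]=\delta_{ij}h_i$ and $[h_i,e_j]=(\alpha_i,\alpha_j)e_j$. The $e_i$ generate $\fn$, and the $f_i$ generate the opposite subalgebra. The invariant form pairs the two perfectly. Hence
\begin{equation}\label{eq:nondeg}
x\in\fn_d,\quad\hgt d\ge2,\quad[f_i,x]=0\ \text{ for all }i\quad\Longrightarrow\quad x=0.
\end{equation}

\subsection{A lower bound}
By the choice of $\psi$ and by \eqref{eq:forms},
\begin{equation}\label{eq:ratio}
\frac{\zeta_{ij}(u)}{\zeta_{ji}(-u)}=(-1)^{|i||j|}\prod_{a:i\to j}\frac{u+w_a}{u-w_a}
=(-1)^{|i||j|}\Bigl(1-\frac{2(\alpha_i,\alpha_j)}u+O(u^{-2})\Bigr).
\end{equation}
The shuffle formula shows that $\Delta(FF')$ is the componentwise shuffle product of $(\Delta F)(x',x'')$ and $(\Delta F')(y',y'')$, with the additional factor $\zeta(x'',y'+v)/\zeta(y'+v,x'')$. By \eqref{eq:ratio}, the constant term $\Delta_0$ of $\Delta$ is thus multiplicative on the algebra generated by primitive elements.

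For primitive $a$, let $2\gamma(a)$ be the coefficient of $v^{-1}$ in $\Delta a$. If $a,b$ are primitive of degrees $d,d'$, then $[a,b]$ is primitive, and \eqref{eq:ratio} gives
\begin{equation}\label{eq:gamma}
\gamma[a,b]=[\gamma a,\Delta_0b]+[\Delta_0a,\gamma b]
+(d,d')\bigl(a\otimes b-(-1)^{|d||d'|}b\otimes a\bigr),
\end{equation}
where $\Delta_0a=a\otimes1+1\otimes a$. Moreover $\gamma(e_i)=0$.

\begin{lemma}\label{lm:lower}
The Lie subalgebra of $\cS$ generated by the $e_i$ maps onto $\fn$ by $e_i\mapsto e_i$.
\end{lemma}
\begin{proof}
Let $e_i\otimes\gamma_i(b)$ be the component of $\gamma(b)$ with first factor in $\cS_{\alpha_i}$. By \eqref{eq:gamma},
\begin{align*}
\gamma_i[e_j,e_k]&=(\alpha_j,\alpha_k)\bigl(\delta_{ij}e_k-(-1)^{|j||k|}\delta_{ik}e_j\bigr),\\
\gamma_i[e_j,b]&=\delta_{ij}(\alpha_i,d)\,b+(-1)^{|i||j|}[e_j,\gamma_ib]
\end{align*}
for a Lie word $b$ of degree $d$ and length at least two. The operators $\ad f_i$ on $\fn$ obey the same formulas. So for a homogeneous Lie polynomial $b$ of length at least two, one and the same Lie polynomial $b_i$ represents $\gamma_i(b)$ in $\cS$ and $[f_i,b]$ in $\fn$.

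If $b$ vanishes in $\cS$, so do all $b_i$. By induction on the length they vanish in $\fn$. By \eqref{eq:nondeg}, so does $b$.
\end{proof}

\section{Computation of the invariants}\label{sec:inv}

Put $\omega_d=q$ for an even real root $d$, and $\omega_d=-q^{1/2}$ for an odd real root. Put $\omega_{m\delta}=q(q+|Q_0|-1)$ for $m\ge1$, and $\omega_d=0$ otherwise. We will show that $\Omega_d=\omega_d$.

\subsection{Harder-Narasimhan strata}
Choose real numbers $\theta_1>\dots>\theta_\ell>0$ that are linearly independent over $\mathbb Q$. Put $\theta(d)=-\sum_j\theta_j\bar d_j$, and define the slope of a $\Pi$-module by $\mu(M)=\theta(M)/\dim_\bC M$. The form $\theta$ is $\Sigma$-invariant. It is positive on $\alpha_0,\alpha_1$ and negative on all other simple roots. Two modules have the same slope exactly when their vectors $\bar d/\dim_\bC M$ agree.

If $M',M''$ are semistable and $\mu(M')>\mu(M'')$, then $\Ext^2(M'',M')=\Hom(M',\Sigma M'')^*$ vanishes. Hence the Harder-Narasimhan stratum of type $(d_1,\dots,d_p)$ is an iterated vector bundle stack over $\prod_k\cM^\sst_{d_k}$, of relative dimension $-\sum_{k<l}\chi(d_l,d_k)$. As $\chi$ is symmetric,
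\begin{equation}\label{eq:HN}
\cA=\prod_\mu\cA_\mu,\qquad
\cA_\mu=1+\sum_{\mu(d)=\mu}(-q^{1/2})^{\chi(d,d)}[\cM_d^\sst]\,t^d.
\end{equation}

\begin{lemma}\label{lm:nonzero}
For $\mu\ne0$, the stacks $\cM^\sst_d$ of slope $\mu$ are Tate, and $\cA_\mu=\E(\sum_{d\in B}\omega_dt^d)$ for some set $B$ of positive real roots of slope $\mu$.
\end{lemma}
\begin{proof}
We may assume that there is a stable module $M$ of slope $\mu$. Let $d$ be its class. If $N$ is stable of the same slope, then $\chi(M,N)>0$ by \eqref{eq:forms}. So $\Hom(M,N)$ or $\Hom(N,\Sigma M)$ is nonzero, and $N$ is isomorphic to $M$ or to $\Sigma M$. Moreover,
\[
0<(\bar d,\bar d)=1-\dim\Ext^1(M,M)+\dim\Hom(M,\Sigma M).
\]
This leaves three cases.

(a) \emph{$\Sigma M\not\simeq M$.} Then $\bar d=\pm\eta_j$, and $\Ext^1(M,M)$ and its dual $\Ext^1(M,\Sigma M)$ vanish. The semistable modules are the $M^a\oplus(\Sigma M)^b$. Since $(a+b)^2-2a^2-2b^2=-(a-b)^2$, formula \eqref{eq:s2} gives
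\[
\cA_\mu=\E\bigl(qt^{d+\Sigma d}-q^{1/2}(t^d+t^{\Sigma d})\bigr).
\]
The vector $d+\Sigma d\in\pm2\eta_j+\bZ\delta$ is an even root. We claim that $d$ and $\Sigma d$ are distinct odd roots.

The self-extension of $M$ given by the Euler derivation of $\Pi$ splits. So there is $h\in\End_G(M)$ with $[h,X_k]=X_k$, and its generalized eigenspaces define a $\bZ$-grading of $M$. The groups $\Ext^*(M,M)$ are computed by the Koszul complex
\[
\Hom_G(M,M)\to\Hom_G(U\otimes M,M)\to\Hom_G(\Sigma M,M).
\]
Let $p_0(v),p_1(v),p_2(v)$ be the graded dimensions of its terms. The cohomology consists of the scalars, so $p_0-v^{-1}p_1+v^{-2}p_2=1$. Each $p_k$ is invariant under $v\mapsto v^{-1}$, because $U$ and $\det U$ are self-dual. Hence also $p_0-vp_1+v^2p_2=1$, and eliminating $p_1$ gives $p_0-p_2=1$. Now $p_0(1)-p_2(1)=\sum_id_i(d_i-d_{\Sigma i})$ is the sum of the squares of the $\eps$-coordinates of $d$. Thus $d\in\pm\eps_a\pm\eta_j+\bZ\delta$, which proves the claim.

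(b) \emph{$\Sigma M\simeq M$ and $\Ext^1(M,M)=0$.} As $\Sigma d=d$, the $\eps$-coordinates of $d$ vanish. Also $(\bar d,\bar d)=2$, so $d$ is an even root. The semistable modules are the $M^a$, and $\cA_\mu=\E(qt^d)$.

(c) \emph{$\Sigma M\simeq M$ and $\dim\Ext^1(M,M)=1$.} Then $d\in\pm\eta_j+\bZ\delta$. Such a vector lies in $\bZ Q_0$ only for odd $n$, so $d$ is an odd root and $2d$ is an even root. The semistable category has one simple object with a one-dimensional space of self-extensions. It is therefore the category of finite length modules over a quotient of $\bC[[w]]$. By Serre duality, a generator of $\Ext^1(M,M)$ has nonzero Yoneda square, so this quotient is $\bC[w]/(w^2)$.

A module with $a$ Jordan blocks of size one and $b$ blocks of size two has $\dim\End=(a+b)^2+b^2$. Since $(a+2b)^2-2(a+b)^2-2b^2=-a^2$, formula \eqref{eq:s1} gives $\cA_\mu=\E(qt^{2d}-q^{1/2}t^d)$.

In each case the semistable stacks have finitely many points, so they are Tate.
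\end{proof}

\begin{lemma}\label{lm:zero}
The stacks $\cM^\sst_d$ of slope zero are Tate, and $\cA_0=\E(\sum_{\bar d=0}\omega_dt^d)$, the sum being over $d\in\bN Q_0$.
\end{lemma}
\begin{proof}
For modules over $\bC[X_1,X_2]\#C$, use the form $\frac12\theta\circ\Ind_C^G$. By uniqueness of Harder-Narasimhan filtrations, a $\Pi$-module is semistable if and only if its restriction is. The form is positive on the trivial character, negative on the other characters, and zero on the regular representation. So all $C$-clusters are stable of slope zero.

Let $S$ be the $C$-Hilbert scheme of $\bC^2$. The McKay equivalence \cite{KV} takes the points of $S$ to the clusters. Any other stable module of slope zero would have no $\Hom$ or $\Ext^2$ with any cluster, and no $\Ext^1$ because the Euler pairing vanishes. This contradicts the equivalence. The equivalence works in families and commutes with $s$. Hence the semistable $\Pi$-modules of slope zero form the stack of $s$-equivariant sheaves of finite length on $S$.

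The surface $S$ is covered by the charts $S_k=\operatorname{Spec}\bC[a_k,b_k]$, $1\le k\le n$, where $a_k=X_1^k/X_2^{n-k}$ and $a_kb_k=X_1X_2$. The involution $s$ exchanges $a_k$ and $b_{n+1-k}$. We decompose $S$ into invariant pieces.

For odd $n$, take the plane $S_{\ell+1}$, on which $s$ is a reflection. Its complement consists of the lines $\{a_k=0\}\subset S_k$ for $k\le\ell$ and their images under $s$.

For even $n$, the union $S_\ell\cup S_{\ell+1}$ is a line bundle over $\mathbb P^1$. The involution inverts the base coordinate $a_\ell$ and fixes the fibres over $\pm1$ pointwise. The complement of either of these fibres is a plane with a reflection. Take one such plane, the remaining fixed fibre, and the lines $\{a_k=0\}\subset S_k$ for $k<\ell$ with their images.

Stratify the stack of sheaves by the lengths of the parts supported on these pieces. The strata are products of the stacks of pairs from \S\ref{ss:series}:
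\begin{itemize}
\item a plane with a reflection gives arbitrary representations of $C_2$;
\item a fixed fibre gives nilpotent representations of $C_2$;
\item a pair of exchanged lines gives nilpotent representations of $C_1$.
\end{itemize}
So the stacks are Tate. The coefficient of $t^{m\delta}$ inside $\E$ is $q(q+1+\ell)$ for odd $n$, and $q(q+1+2+(\ell-1))$ for even $n$. This is $\omega_{m\delta}$.

The two simple equivariant sheaves at a point of a fixed line have classes that can be computed at a general point. They are induced from the two characters of a reflection subgroup. So they are $\beta$ and $\delta-\beta$, where $\beta=\eps_1$ for odd $n$, and $\beta=\eps_1\pm\eps_2$ on the two fixed lines for even $n$. The real roots of $C_2$ therefore give each positive real root with $\bar d=0$ exactly once, with coefficient $q$.
\end{proof}

All Harder-Narasimhan strata are thus Tate, so \S\ref{ss:pbw} applies. Let $\fg'\subset\fg$ be the Lie subalgebra generated by the $e_i$.

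\begin{proposition}\label{pr:inv}
We have $\Omega_d=\omega_d$ for all $d$. There is a surjection $\fg'\to\fn$ with $e_i\mapsto e_i$. For $d\notin\bN\delta$, we have $\fg_d=\fg'_d\simeq\fn_d$, and $\xi$ is injective on $\fg_d$.
\end{proposition}
\begin{proof}
Lemma \ref{lm:lower} gives surjections $\fg'\to\xi(\fg')\to\fn$. By \eqref{eq:char}, it follows that $\Omega_d\ne0$ for every positive root $d$. By \eqref{eq:HN}, the set $B$ of Lemma \ref{lm:nonzero} therefore contains all positive roots of slope $\mu$. Together with Lemma \ref{lm:zero}, this gives $\Omega_d=\omega_d$. The last statement follows by comparing dimensions.
\end{proof}

\subsection{Opposite stabilities}
For preprojective CoHAs, generation and injectivity after localization go back to \cite{SV,DavP}. Injectivity for other potentials is studied in \cite{Cao}. We give a direct proof of the version we need.

Fix $d=m\delta$. Let $\cH_d^\pm$ be the $T$-equivariant Borel-Moore homology of the $\pm\theta$-semistable locus in $\cM_d$, specialized at $\hbar=1$. The duality $M\mapsto M^*$ preserves classes and exchanges the two stabilities. So the strata for $-\theta$ are also Tate, and both restriction maps $\cH_d\to\cH_d^\pm$ are surjective.

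\begin{lemma}\label{lm:supp}
The $\Lambda_d$-modules $\cH_d^+$ and $\cH_d^-$ have disjoint supports.
\end{lemma}
\begin{proof}
Let $h\in\operatorname{Lie}G_d$ be diagonal. By the localization theorem, $h$ lies in the support of $\cH_d^\pm$ only if the vector field of $(h,1)\in\operatorname{Lie}(G_d\times T)$ vanishes at some $\pm\theta$-semistable module. At such a zero, $X_1$ and $X_2$ lower the eigenvalues of $h$ by one. So they kill an eigenspace whose eigenvalue has least real part. The module therefore has a simple submodule of class $\alpha_i$, where $i$ depends only on $h$. As $\theta(d)=0$ and $\theta(\alpha_i)\ne0$, this excludes one of the two signs.
\end{proof}

\begin{proposition}\label{pr:gen}
The algebra $\cH$ is generated by the $e_{i,r}$, and $\xi:\cH\to\cS$ is injective.
\end{proposition}
\begin{proof}
For $d\notin\bN\delta$, the PBW theorem and Proposition \ref{pr:inv} show that $\cH_d$ is spanned by $\bC[D]\fg'_d$ and by products of elements of smaller height. For the first claim it thus suffices to show that $\cH_d$ is spanned by such products when $d=m\delta$.

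Take a PBW basis of $\cH^T_d$ consisting of monomials ordered by slope, with the largest slope on the side of the subrepresentation. A monomial with a factor of nonzero slope is pushed forward from unstable representations, so it restricts to zero on $\cM_d^\sst$. By \eqref{eq:char} and \eqref{eq:HN}, the other monomials span a graded $\bC[\hbar]$-module with the same Poincar\'e series as $H^{\BM,T}(\cM_d^\sst)$. As restriction is surjective, its kernel is spanned by the monomials of the first kind, and these are products. The same applies to $-\theta$. So the quotient of $\cH_d$ by the $\Lambda_d$-submodule spanned by products is a quotient of both $\cH^+_d$ and $\cH_d^-$. It vanishes by Lemma \ref{lm:supp}.

By the PBW theorems for $\cH$ and $\cS$, the second claim follows if $\xi$ is injective on $\fg$. Suppose it is not, and let $d=m\delta$ be minimal with $K=\ker(\xi|_{\fg_d})\ne0$. The same theorems give $\ker(\xi|_{\cH_d})=\bC[D]K$. This is a $\Lambda_d$-module of Krull dimension one.

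The kernel of $\cH_d\to\cH_d^\pm$ is filtered by the homologies of the unstable strata. Each of these is a module over $\Lambda'=\Lambda_{d_1}\otimes\dots\otimes\Lambda_{d_p}$ with $p\ge2$. It is free over the polynomial ring in the $p$ copies of $D$, because scalars act trivially on each factor. Since $\Lambda'$ is finite over $\Lambda_d$, every nonzero element generates a $\Lambda_d$-module of dimension at least two. Hence $\bC[D]K$ embeds in both $\cH_d^+$ and $\cH^-_d$, which contradicts Lemma \ref{lm:supp}.
\end{proof}

\section{Computation of the relations}\label{sec:rel}

\subsection{The Yangian}
In an algebra with elements $e_{i,r}$, we read $p(x_1,\dots,x_k)\,e_{i_1}(x_1)\cdots e_{i_k}(x_k)$ as the element obtained by expanding the polynomial $p$ and replacing $x^re_i(x)$ by $e_{i,r}$.

Let $\cY$ be generated by elements $e_{i,r}$ of parity $|i|$, for $i\in Q_0$ and $r\ge0$, with the following relations. For all $i,j$,
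\begin{equation}\label{Y1}
\prod_{a:i\to j}(x-y+w_a)\,e_i(x)e_j(y)=(-1)^{|i||j|}\prod_{a:i\to j}(x-y-w_a)\,e_j(y)e_i(x).
\end{equation}
For each orbit $O$ and each adjacent vertex $j\notin O$, according to the kind of $O$,
\begin{equation}\label{Y2}
\begin{aligned}
&\text{(A)}&&[e_i(x_1),[e_i(x_2),e_j(y)]]=0,\\
&\text{(B)}&&[e_i(x_1),[e_i(x_2),[e_i(x_3),e_j(y)]]]=0,\\
&\text{(C)}&&[e_i(x),[e_{i'}(x'),e_j(y)]]=[e_{i'}(x'),[e_i(x),e_j(y)]].
\end{aligned}
\end{equation}
In case (B), with $\sigma=2y-x_1-x_2$, we also impose
\begin{gather}
(x_1-x_3-4)\,e_i(x_1)e_i(x_2)e_i(x_3)=0,\label{Y3}\\
\begin{split}
&(\sigma-3)\,e_i(x_1)e_i(x_2)e_j(y)-(\sigma+3)\,e_j(y)e_i(x_1)e_i(x_2)\\
&\qquad=2(-1)^{|j|}e_i(x_1)e_j(y)e_i(x_2).
\end{split}\label{Y4}
\end{gather}
Relation \eqref{Y1} is imposed after multiplication by every polynomial. The other relations are imposed after multiplication by every polynomial that is symmetric in the variables attached to the same vertex. The derivations $D_\lambda:e_{i,r}\mapsto\lambda(\alpha_i)e_{i,r+1}$ therefore act on $\cY$.

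\begin{lemma}\label{lm:pi}
There is a surjective homomorphism $\pi:\cY\to\cH$ with $e_{i,r}\mapsto e_{i,r}$.
\end{lemma}
\begin{proof}
By Proposition \ref{pr:gen}, we only need to check the relations, and we may do so in $\cS$. Relation \eqref{Y1} is \eqref{eq:ratio}. For the others, $\Lambda_d$-linearity reduces us to the multiplier $1$.

By Proposition \ref{pr:inv}, the relations \eqref{Y2} can be checked in $\fn$. In cases (A) and (B), their degree is not a root. In case (C), the operators $\ad f_i$, $\ad f_{i'}$, $\ad f_j$ take both sides to $[e_{i'},e_j]$, $[e_i,e_j]$, $[e_i,e_{i'}]$ respectively, and \eqref{eq:nondeg} applies.

In case (B) we have $\zeta_{ii}(u)=u-1-2/u$. Put $p=\sum_{a<b}(x_a-x_b)^2$. The shuffle formula gives $e_i^3=6-p$ and $e_{i,1}e_i^2-e_i^2e_{i,1}=4(6-p)$, which is \eqref{Y3}. With $\kappa=(y-x_1)(y-x_2)$, it also gives
\begin{gather*}
e_i^2e_j=-2(\kappa+\sigma+1),\qquad e_je_i^2=-2(\kappa-\sigma+1),\\
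(-1)^{|j|}e_ie_je_i=-2(\sigma^2-3\kappa-3).
\end{gather*}
These imply \eqref{Y4}.
\end{proof}

\subsection{The classical limit}
Filter $\cY$ by giving $e_{i,r}$ the \emph{level} $r$. The leading terms of the relations are Lie polynomials. Let $L$ be the Lie superalgebra they define. There are surjections $U(L)\to\gr\cY$ and $L\to\fn[u]$, the second given by $e_{i,r}\mapsto e_iu^r$.

Call a degree $d$ \emph{local} if it lies in $\bN O$ or in $\bN O+\alpha_j$, for some orbit $O$ and some vertex $j\notin O$. All defining relations have local degrees.

\begin{lemma}\label{lm:local}
For local $d$, the map $L_d\to\fn_d[u]$ is bijective.
\end{lemma}
\begin{proof}
It suffices to show that $L_d$ has dimension at most one in each level, and vanishes unless $d$ is a root. Write $a_r=e_{i,r}$, $b_r=e_{i',r}$ and $v_s=e_{j,s}$, and write the adjoint action on $v_s$ as a product. If $j$ is not adjacent to $O$, this action is zero. Otherwise \eqref{Y1} gives $a_rv_s=a_0v_{r+s}$, and likewise for $b_r$.

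(A) The bracket $[a_r,a_s]$ depends only on $r+s$ and is antisymmetric, so it vanishes. Then $a_ra_0v_s=a_0a_0v_{r+s}=0$ by \eqref{Y2}.

(B) For fixed $r+s$, the bracket $[a_r,a_s]$ is an affine function of $r$ by \eqref{Y1}. Being symmetric, it is a constant $E_{r+s}$.

Fix $m$ and put $g(r)=[a_r,E_{m-r}]$. The Jacobi identity gives $g(r_1)+g(r_2)+g(r_3)=0$ whenever $r_1+r_2+r_3=m$. So $g$ is affine and $g(m)+2g(0)=0$. For $m\ge1$, relation \eqref{Y3} with the multiplier $\sum_ax_a^{m-1}$ gives $g(m)+2g(1)=0$. Thus $g$ is constant, and hence zero.

By \eqref{Y4}, the element $E_kv_{m-k}=a_0a_0v_m+a_ka_0v_{m-k}$ does not depend on $k$. So the degree $2\alpha_i+\alpha_j$ is spanned by the $E_0v_m$. Finally, $a_rE_0v_s=E_0a_0v_{r+s}=0$ by \eqref{Y2}.

(C) We have $[a_r,a_s]=[b_r,b_s]=0$, and $[a_r,b_s]$ depends only on $r+s$. Hence
\[
[a_r,[a_0,b_s]]=-[a_0,[a_0,b_{r+s}]]=0,
\]
and in the same way $a_ra_0v_s=0$. By \eqref{Y2}, $a_rb_0v_s=b_0a_rv_s=a_0b_0v_{r+s}$. Therefore $a_ra_0b_0v_s=-a_0a_0b_0v_{r+s}=0$. The same identities hold with $a$ and $b$ exchanged.
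\end{proof}

From now on put $\lambda(d)=d_1-d_0$, so that $\lambda(\delta)=0$. For $m\ge1$, choose a nonzero $y_m\in\fn_{m\delta-\alpha_1}$. The next proof adapts the method of \cite{MRY} for toroidal Lie algebras.

\begin{proposition}\label{pr:L}
The part of $L$ of level zero is $\fn$. The space $L$ is spanned by $D^k\fn$ and the elements $D^kD_\lambda[e_1,y_m]$, for $k\ge0$ and $m\ge1$.
\end{proposition}
\begin{proof}
Put $A=\bC[z^{\pm1},u]$. Consider the Lie superalgebra generated by $e_{i,r}$, $f_{i,r}$ and commuting elements $h_{i,r}$, with relations
\begin{gather*}
[f_{i,r},e_{j,s}]=\delta_{ij}h_{i,r+s},\\
[h_{i,r},e_{j,s}]=(\alpha_i,\alpha_j)e_{j,r+s},\qquad
[h_{i,r},f_{j,s}]=-(\alpha_i,\alpha_j)f_{j,r+s}.
\end{gather*}
It maps onto $\fs\otimes A$. It has a triangular decomposition, and its positive and negative parts are free, as one sees from the usual action on a tensor algebra.

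Let $J_\pm$ be the ideal of the positive, respectively negative, part generated by the kernel of this map in the degrees $\pm d$ with $d$ local. The kernel vanishes in heights $\pm1$. Subtracting a simple root from a local degree gives a local degree or leaves $\bN Q_0$. So $J_\pm$ are ideals of the whole algebra. Let $\ft$ be the quotient by $J_++J_-$. It is perfect, and its positive part is $L$ by Lemma \ref{lm:local}.

We claim that the kernel $\fk_-\oplus\fk_0\oplus\fk_+$ of $\ft\to\fs\otimes A$ is central. Since it vanishes in heights $\pm1$, the part $\fk_0$ is central and $\fk_\pm$ are ideals.

For an orbit $O$, put $\beta_O=\alpha_i$, $2\alpha_i$ or $\alpha_i+\alpha_{i'}$ in the cases (A), (B), (C). These are the simple roots $\delta-2\eta_1$, $\eta_k-\eta_{k+1}$, $2\eta_\ell$ of affine $\mathfrak{sp}(2\ell)$. The elements of level zero and degrees $\pm\beta_O$ generate a copy of $\mathfrak{sl}_2$ in $\ft$. Its raising operator is nilpotent on each $e_{j,r}$ by Lemma \ref{lm:local}, hence locally nilpotent on $L$. Its lowering operator is locally nilpotent on $\fk_+$ for reasons of height. So the set of degrees occurring in $\fk_+$ is stable under the reflections in all $\beta_O$.

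Suppose that this set contains a $d$ with $\bar d\ne0$, and choose one of least height. The numbers $(\beta_O,d)$ are not all zero, and $\delta$ is a positive combination of the $\beta_O$. So some $(\beta_O,d)$ is positive, and the corresponding reflection contradicts minimality. Thus all degrees of $\fk_+$ have $\bar d=0$. As $\bar\alpha_i\ne0$ for every $i$, the generators $e_{i,r},f_{i,r}$ kill $\fk_+$. The same argument applies to $\fk_-$, and the claim follows.

By \cite{IK}, the universal central extension of $\fs\otimes A$, for $\fs$ basic classical and not of type $A(k,k)$, is $\fs\otimes A\oplus\Omega^1_A/dA$ with the bracket
\[
[x\otimes a,y\otimes b]=[x,y]\otimes ab+(x,y)\,b\,da.
\]
It maps onto $\ft$, preserving degree and level. So $\fk_+$ is spanned by the images of the forms $z^mu^k\,du$ with $m\ge1$ and $k\ge0$. These have degree $m\delta$ and level $k+1$. This proves the first statement.

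It also shows that $L_d=\fn_d[u]$ for $d\notin\bN\delta$. There $D$ and $D_\lambda$ act as multiplication by $\hgt(d)u$ and $\lambda(d)u$. In the universal extension,
\[
[e_1u^{a+1},y_mu^b]-[e_1u^a,y_mu^{b+1}]
\]
is a nonzero multiple of $z^mu^{a+b}\,du$, with a factor independent of $a$ and $b$. For $a=b=0$, its image in $L$ is $D_\lambda[e_1,y_m]$. Applying $D^k$, we see that the elements $D^kD_\lambda[e_1,y_m]$ span $\fk_+$. The spaces $D^k\fn$ span $L/\fk_+=\fn[u]$.
\end{proof}

In particular, the relations of level zero present $\fn$, which gives a homomorphism $\fn\to\cY$. Its composition with $\pi$ is inverse to the surjection $\fg'\to\fn$ of Proposition \ref{pr:inv}. We may therefore regard $\fn$ as a Lie subalgebra of $\cY$, of $\fg$ and of $\cS$.

\section{The BPS Lie algebra and the CoHA}\label{sec:main}

The rules $\gamma(e_i)=0$ and \eqref{eq:gamma} determine a map $\gamma:\fn\to\fn\otimes\fn$ with antisymmetric values. For $m\ge1$, write $\gamma[e_1,y_m]=\sum_pa_p\otimes a'_p$ with $a_p$ of degree $\beta_p$, and define
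\begin{equation}\label{eq:c}
c_m=D_\lambda[e_1,y_m]-\sum_p\lambda(\beta_p)\,a_pa'_p\in\cY_{m\delta}.
\end{equation}
Quadratic corrections of this shape appear in \cite{GNW}, and in the additional generators of \cite{Jindal}. Let $\fz$ be the span of the $c_m$. We give $\cY[\hbar^{\pm1/2}]$ the cohomological grading in which $\cY$ has degree zero and $\hbar^{1/2}$ has degree one.

\begin{theorem}\label{thm:main}
Let $(Q,W)$ be the McKay quiver with potential of the dihedral group of order $2n$, where $n\ge2$.
\begin{enumerate}
\item The map $\pi:\cY\to\cH^T/(\hbar-1)$ is an isomorphism. The elements $c_m$ are nonzero, and they commute with $\fn$ and with each other.
\item The equivariant CoHA $\cH^T$ embeds in $\cY[\hbar^{\pm1/2}]$ as a graded $\bC[\hbar]$-algebra. Under this embedding,
\[
\fg^T=\bC[\hbar]\otimes\bigl(\fn_{\bar0}\oplus\hbar^{1/2}\fn_{\bar1}\oplus\hbar^{-1}\fz\bigr),
\]
and $\cH^T$ is the $\bC[\hbar]$-subalgebra generated by
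\[
\hbar^kD^k\fn_{\bar0},\qquad\hbar^{k+1/2}D^k\fn_{\bar1},\qquad\hbar^{k-1}D^k\fz\qquad(k\ge0).
\]
\item The non-equivariant CoHA is the quotient of this algebra by $\hbar$. Its BPS Lie algebra is $(\fn_{\bar0}\ltimes\fn_{\bar1})\oplus\fz$, where $\fn_{\bar1}$ is an abelian ideal and $\fz$ is central. The summands $\fn_{\bar0},\fn_{\bar1},\fz$ have cohomological degrees $0,1,-2$.
\end{enumerate}
\end{theorem}

\begin{remark}
By \eqref{eq:char}, basis vectors of $\fn_{\bar0},\fn_{\bar1},\fz$ contribute $q$, $-q^{1/2}$, $q^2$ to the invariants. For $n=2\ell$ this is the main theorem of \cite{MR}. The real roots of type $\hat D_{\ell+2}$ used there are the real roots of $\fn$ other than the $\pm2\eta_j+m\delta$. The latter are the vectors $d'+\Sigma d'$ of that theorem, and its function $p(d)$ is the parity.
\end{remark}

\begin{remark}[The case of $S_3$]
For $n=3$ we have $\fs=\osp(3|2)$. Attach the variables $t_0,t_1,t_2$ to $\rho_0,\rho_1,\tau_1$, so that $t^\delta=t_0t_1t_2^2$. Then $\cA(t)=\E\bigl(f/(1-t^\delta)\bigr)$, where
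\[
f=q(t_0+t_2)(t_1+t_2)-q^{1/2}\bigl((t_0+t_1)(1+t_2^2)+t_2+t_0t_1t_2\bigr)+q(q+2)t^\delta.
\]
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{pr:inv} and \eqref{eq:char}, the free $\bC[\hbar]$-module $\fg^T_d$ has one generator if $d$ is a real root, of cohomological degree $0$ or $1$ according to the parity of $d$. For $d=m\delta$ it has $\dim\fn_d$ generators of degree $0$ and one generator $b_m$ of degree $-2$. We use the same name for the image of $b_m$ in $\fg$.

The brackets $[b_m,e_i]$ and $[b_m,b_{m'}]$ lift to elements of $\fg^T$ whose degree is below that of all generators with the same dimension vector. So they vanish. No nonzero element of $\fn_{m\delta}$ commutes with all $e_i$. Comparing dimensions, we obtain
\begin{equation}\label{eq:split}
\fg=\fn\oplus\bigoplus_{m\ge1}\bC b_m,
\end{equation}
and $\bC b_m$ is the space of all elements of $\fg_{m\delta}$ commuting with the $e_i$.

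Next we show that $\pi(c_m)\in\fg$. We work inside $\cS$, using Proposition \ref{pr:gen}, and put $x=[e_1,y_m]$. The element $D_\lambda x$ is a combination of Lie words in one $e_{i,1}\in P_3$ and several $e_j\in P_1$. So it lies in $P_3\subset D\fg\oplus U(\fg)$. The derivation $\partial$ kills $U(\fg)$ and is injective on $D\fg$, while $\partial D_\lambda x=\lambda(m\delta)x=0$. Hence $D_\lambda x\in U(\fg)$.

The substitution $x'\mapsto x'+v$ in the definition of $\Delta_{d',d''}$ adds $\lambda(d')v$ to the linear polynomial defining $D_\lambda$. Therefore
\[
\Delta_0(D_\lambda x)=D_\lambda x\otimes1+1\otimes D_\lambda x+2\sum_p\lambda(\beta_p)\,a_p\otimes a'_p.
\]
The last tensor is symmetric, because $\gamma(x)$ is antisymmetric and $\lambda(m\delta)=0$. So it equals the reduced coproduct of the quadratic term in \eqref{eq:c}. On $U(\fg)$ the map $\Delta_0$ is the standard coproduct, whose primitive elements form $\fg$. Thus $\pi(c_m)\in\fg$.

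By Proposition \ref{pr:L} and the surjection $U(L)\to\gr\cY$, the symmetrized product gives a surjection
\[
\Sym\bigl(\bC[D]\otimes(\fn\oplus\fz)\bigr)\to\cY.
\]
Here $\fn\oplus\fz$ is the abstract direct sum. Compose this surjection with $\pi$ and identify $\cH$ with $\Sym(\bC[D]\otimes\fg)$. The composite is induced by the linear map $\fn\oplus\fz\to\fg$. It is surjective by Lemma \ref{lm:pi}, so this linear map is surjective. By \eqref{eq:split} it is then bijective. Hence $\pi$ is an isomorphism, all $c_m$ are nonzero, and $\fg=\fn\oplus\fz$.

The relations \eqref{Y1}--\eqref{Y4} are preserved if we reverse all products, with the sign rule, and negate all variables. So $\cY$ has an anti-automorphism $\iota$ with $\iota(e_{i,r})=(-1)^{r+1}e_{i,r}$. The map $-\iota$ preserves brackets and is the identity on $\fn$. It acts by $-1$ on $D_\lambda\fn$ and on symmetric quadratic expressions in $\fn$, hence on $\fz$. Therefore $[c_m,e_i]$ lies in $\fz$, and it vanishes because its degree is not a multiple of $\delta$. It follows that $\pi(c_m)$ is a nonzero multiple of $b_m$. This proves (1).

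Send an element of $\cH^T$ of cohomological degree $k$ to $\hbar^{k/2}$ times its image in $\cH=\cY$. This is a homomorphism of graded $\bC[\hbar]$-algebras, and it is injective because $\cH^T$ is free. It turns $D$ into $\hbar D$. The degrees of the generators listed at the start of the proof give the stated image of $\fg^T$. The PBW theorem then gives the image of $\cH^T$. This proves (2), and (3) follows by reduction modulo $\hbar$.
\end{proof}

\end{document}
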